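# A centred modified Paouris inequality and two-level concentration for log-concave vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Latała's modified Paouris inequality bounds the sum of squares of the large coordinates of an isotropic log-concave vector when the threshold is at least $C\log(n/\sigma(p)^2)$. We replace it by a bound on the fluctuations about the mean that holds at every threshold. At threshold zero the bound is $\||X|^2-n\|_p\le C(\sqrt{np}+\sigma(p)^2)$, which is optimal. We also extend the Paouris inequality from norms to all Lipschitz functions and all Borel sets, with an additive error $\sqrt{p\log(e+n/p)}$.

## 1. Introduction

Let $X$ be an isotropic log-concave vector in $\mathbb R^n$ with law $\mu$. For $p\ge2$ let $Z_p$ be the convex body with support function $\theta\mapsto\|\langle\theta,X\rangle\|_p$, and put
$$\sigma(p)=\sup_{|\theta|=1}\|\langle\theta,X\rangle\|_p,\qquad L(p)=\log(e+n/p).$$
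The letters $C,c,C_1,\dots$ denote positive absolute constants.

Latała [9] strengthened the inequality $\||X|\|_p\le C(\sqrt n+\sigma(p))$ of Paouris [15] to
$$\Big\|\sum_i X_i^2\mathbf 1_{\{|X_i|\ge t\}}\Big\|_p\le C\sigma(p)^2\qquad\text{for } t\ge C\log\frac n{\sigma(p)^2}.\tag{1}$$

### Best previous results

* **Norms.** After the $\ell_r$ case of Latała and Strzelecka [10], Zhang [17] proved $\|N(X)\|_p\le\mathbb EN(X)+Cs_p$ for every seminorm $N$, where $s_p=\sup_{Z_p}N$. His estimates bound upper deviations from the mean, at probability $e^{-p}$, by $C(s_p+\sqrt{s_p\mathbb EN(X)})$. For $|X|^2-n$ this gives $C(n^{3/4}\sigma(p)^{1/2}+\sigma(p)^2)$.
* **Thin shell and KLS.** Klartag and Lehec [8] proved $\operatorname{Var}|X|^2\le Cn$, and Chen and Klartag [3] found the sharp constant. The Kannan–Lovász–Simonovits (KLS) conjecture has since been proved (Theorem K below). It gives $\|f(X)-\mathbb Ef(X)\|_p\le Cp$ for $1$-Lipschitz $f$, and $\||X|^2-n\|_p\le Cp(\sqrt n+\sigma(p))$.
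* **Subgaussian measures.** If $\sigma(q)\le a\sqrt q$ for *all* $q$, the logarithmic Sobolev inequality of [13] gives $\|f(X)-\mathbb Ef(X)\|_p\le Ca\sqrt p$ for $1$-Lipschitz $f$. For a general $X$ there is no such $a$.

### New results

For $t\ge0$ put
$$S_t(x)=\sum_{i=1}^n(|x_i|-t)_+^2,\qquad \beta_t=\mathbb E\nabla S_t(X).$$
We write $S_t$ for $S_t(X)$. Note that $\beta_t=0$ if $t=0$ or if $X$ is symmetric. Since the coordinates have exponential tails,
$$\mathbb ES_t\le Cne^{-c_0t},\qquad |\beta_t|^2\le\mathbb E|\nabla S_t|^2=4\,\mathbb ES_t.\tag{2}$$

**Theorem 1 (centred modified Paouris inequality).** For all $t\ge0$ and $2\le p\le n$,
$$\big\|S_t-\mathbb ES_t-\langle\beta_t,X\rangle\big\|_p\le C\big(e^{-ct}\sqrt{np}+\sigma(p)^2\big).$$

The range $p>n$ is trivial. There a net argument gives $\||X|^2\|_p\le C\sigma(p)^2$, so the left-hand side is at most $C\sigma(p)^2$.

Theorem 1 contains (1). Indeed, the sum in (1) is at most $4S_{t/2}$, and $p\le C\sigma(p)^2$ for $p\le n$. So, by (2), for the thresholds in (1) every term in the resulting bound for $\|S_{t/2}\|_p$ is $O(\sigma(p)^2)$.

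At $t=0$ we obtain, for all $p\ge 2$,
$$\big\||X|^2-n\big\|_p\le C\big(\sqrt{np}+\sigma(p)^2\big).\tag{3}$$
For $p\le n$ this can be reversed for every $X$ with independent coordinates (Section 7). Since $\sigma(p)\le p$, it implies
$$\mathbb P\big(\big||X|^2-n\big|\ge s\big)\le C\exp\big(-c\min\{s^2/n,\sqrt s\}\big).\tag{4}$$
Thus the thin shell has Gaussian tails: $\mathbb P(||X|-\sqrt n|\ge r)\le Ce^{-cr^2}$ for $r\le n^{1/6}$. Exponential concentration gives only $Ce^{-cr}$.

Theorem 1 follows from two general results, which assume no convexity of the set or function.

**Theorem 2 (two-level concentration).** For $p\ge2$ and every Borel set $A$ with $\mu(A)\ge e^{-p}$,
$$\mu\Big(A+CZ_p+C\sqrt{pL(p)}\,B_2^n\Big)\ge1-e^{-p}.$$
Consequently, if $|f(x)-f(y)|\le N(x-y)$ for a seminorm $N$, then
$$\|f(X)-\mathbb Ef(X)\|_p\le C\big(s_p+s_2\sqrt{pL(p)}\big).$$
In particular, every $1$-Lipschitz $f$ satisfies
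$$\|f(X)-\mathbb Ef(X)\|_p\le C\big(\sigma(p)+\sqrt{pL(p)}\big).\tag{5}$$

Linear functions show that (5) is optimal for the given $X$ whenever $\sigma(p)^2\ge pL(p)$. Latała and Wojtaszczyk [11] conjectured, for symmetric $\mu$, that concentration holds with $Z_p$ alone. We do not prove that conjecture.

**Theorem 3 (second-order concentration).** If $f\in C^1(\mathbb R^n)$ has a $1$-Lipschitz gradient and $w^2=\mathbb E|\nabla f(X)-\mathbb E\nabla f(X)|^2$, then for $p\ge2$,
$$\big\|f(X)-\mathbb Ef(X)-\langle\mathbb E\nabla f(X),X\rangle\big\|_p\le C\big(w\sqrt p+\sigma(p)^2+pL(p)\big).$$

To my knowledge, Theorems 1–3 and the estimates (3) and (4) are new.

### Results used

Write $H(\nu|\mu)$ for relative entropy and $W_2$ for the quadratic Wasserstein distance. Besides classical facts, we use two theorems from 2026 preprints.

**Theorem K** (Bizeul, Klartag and Lehec [2, Theorem 1.1], building on a criterion of Song and Zhang; see also [1]). There is an absolute $\kappa\ge1$ such that every isotropic log-concave $\mu$ satisfies $\operatorname{Var}_\mu f\le\kappa\int|\nabla f|^2d\mu$ for locally Lipschitz $f\in L^2(\mu)$.

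**Theorem O** (OpenAI [13], main theorem and its transport corollary). Let $\lambda$ be a centred log-concave probability measure with a density, and suppose $\int e^{\langle\theta,x\rangle^2/a^2}d\lambda\le2$ for all unit $\theta$. Then $W_2(\nu,\lambda)^2\le Ca^2H(\nu|\lambda)$ for every probability measure $\nu$ with finite second moment.

The proof has three main steps. First, $\mu$ is close in $W_2$ to a subgaussian law (Section 3). Second, every set of measure $e^{-p}$ carries a subgaussian law of entropy $O(p)$ (Section 4). Third, two such laws can be compared through an auxiliary subgaussian log-concave measure (Section 5).

## 2. Preliminaries

Let $b(\nu)$ denote the barycentre of $\nu$. Call $\nu$ **$a$-subgaussian** if
$$\int e^{\langle\theta,x-b(\nu)\rangle}d\nu\le e^{a^2|\theta|^2/2}\quad\text{for all }\theta.$$
Call $\nu$ **$(a,p)$-good** if $W_2(\nu,\xi)\le a\sqrt p$ for some *centred* $a$-subgaussian law $\xi$.

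We write $I(\cdot\,;\cdot)$ for mutual information. We use the Gibbs inequality $\int g\,d\nu\le H(\nu|\lambda)+\log\int e^gd\lambda$, data processing, and the chain rule. In particular, for a mixture $\nu=\int\xi\,d\pi(\xi)$,
$$\int H(\xi|\lambda)\,d\pi=\int H(\xi|\nu)\,d\pi+H(\nu|\lambda).\tag{6}$$

For $a$-subgaussian $\nu$, the Gibbs inequality gives
$$|b(\xi)-b(\nu)|^2\le2a^2H(\xi|\nu).\tag{7}$$
Hence, if the law of $X$ is $(a,p)$-good, every random element $\omega$ satisfies
$$\big(\mathbb E|\mathbb E[X|\omega]|^2\big)^{1/2}\le a\big(\sqrt{2I(\omega;X)}+\sqrt p\big).\tag{8}$$
To see this, couple $X$ optimally with the centred subgaussian vector $X'$, with $X'$ conditionally independent of $\omega$ given $X$. Then apply (7) to the conditional laws of $X'$ and use $I(\omega;X')\le I(\omega;X)$.

Moment comparison for centred log-concave variables (see [9, Section 2]) gives
$$Z_{\lambda p}\subset2\lambda Z_p,\qquad\sigma(\lambda p)\le2\lambda\sigma(p)\qquad(\lambda\ge1,\ p\ge2).\tag{9}$$
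Suppose $\|\langle\theta,X\rangle\|_p=1$. Expanding the exponential and using (9) for the terms of degree above $p$,
$$\mathbb E\exp\Big(\frac p{4e}|\langle\theta,X\rangle|\Big)\le e^{p/(4e)}+\sum_{k>p}2^{-k}\le e^p.$$
The Gibbs inequality therefore yields
$$b(\nu)\in4e\big(1+H(\nu|\mu)/p\big)Z_p.\tag{10}$$

For an independent standard Gaussian vector $G$ and $2\le p\le n$, we have $c\sqrt{pn}\le\|\langle G,X\rangle\|_p\le C\sqrt n\,\sigma(p)$. This proves the bound $p\le C\sigma(p)^2$ used above.

Integration of tails gives the implication
$$\mathbb P(|U|>\lambda^2\Delta)\le2e^{-\lambda p}\ \text{ for all }\lambda\ge1\quad\Longrightarrow\quad\|U\|_p\le C\Delta.\tag{11}$$

Finally, we need two classical transport facts [12, 4, 16].

* *Displacement convexity.* If $\mu$ is log-concave and $(X,Y)$ is the $W_2$-optimal coupling of $\mu$ and $\xi$, then the law of $(1-s)X+sY$ has entropy at most $sH(\xi|\mu)$ relative to $\mu$, for $0\le s\le1$.
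* *Talagrand's inequality.* If the density of $Q$ is $e^{-|x|^2/2}$ times a log-concave function, then $W_2(\xi,Q)^2\le2H(\xi|Q)$.

## 3. Two consequences of the Poincaré inequality

Call the isotropic log-concave measure $\mu=e^{-V}dx$ *regular* if $V$ is smooth on $\mathbb R^n$ with bounded Hessian. The vectors $X_\varepsilon=(X+\varepsilon G)/\sqrt{1+\varepsilon^2}$ have regular laws and converge to $X$ in every $L^q$, $q<\infty$.

For regular $\mu$, let $P_s$ be the semigroup generated by $\mathcal L=\Delta-\langle\nabla V,\nabla\rangle$. It is symmetric on $L^2(\mu)$. Since $V$ is convex, it does not increase Lipschitz constants.

Let $u:\mathbb R^n\to\mathbb R^n$ be $1$-Lipschitz with mean zero, let $\tau>0$, and put $g=\int_0^\tau P_su\,ds$. Then
$$u=P_\tau u-\mathcal Lg,\qquad\|Dg(x)\|_{\rm op}\le\tau\quad\text{for all }x,\tag{12}$$
and $g\in C^2$ by elliptic regularity. By Theorem K, the spectrum of $-\mathcal L$ on mean-zero functions lies in $[1/\kappa,\infty)$. On that interval $(1-e^{-\tau z})^2/z\le\kappa$. The spectral theorem thus gives
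$$\int|P_\tau u|^2d\mu\le e^{-2\tau/\kappa}\int|u|^2d\mu,\qquad\int\|Dg\|_{\rm HS}^2\,d\mu\le\kappa\int|u|^2d\mu.\tag{13}$$

Gaussian comparisons with a logarithmic loss, like the next one, go back to Eldan and Lehec [7].

**Proposition 4.** Every isotropic log-concave $\mu$ is $(2\sqrt{\kappa L(p)},p)$-good for every $p\ge2$.

*Proof.* First let $\mu$ be regular. Take $u(x)=x$ and $\tau=\kappa L(p)/2$. By (13),
$$\mathbb E|P_\tau u(X)|^2\le ne^{-L(p)}\le p.$$
Fix $\theta$ and put $\varphi=\langle\theta,u-P_\tau u\rangle=-\mathcal L\langle\theta,g\rangle$. This function is centred and $2|\theta|$-Lipschitz. Let $\varphi_k=\min(\varphi,k)$ and $m(s)=\int e^{s\varphi_k}d\mu$. For $s\ge0$, integration by parts and (12) give
$$m'(s)\le\int\varphi e^{s\varphi_k}d\mu=s\int\big\langle\nabla\langle\theta,g\rangle,\nabla\varphi_k\big\rangle e^{s\varphi_k}d\mu\le2\tau s|\theta|^2m(s).$$
Hence $m(1)\le e^{\tau|\theta|^2}$. Letting $k\to\infty$ shows that $X-P_\tau u(X)$ is centred and $\sqrt{\kappa L(p)}$-subgaussian. Its law is within distance $\sqrt p$ of $\mu$.

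For general $\mu$, apply this to an $X_\varepsilon$ with $\mathbb E|X-X_\varepsilon|^2\le p$. ∎

The next proof uses the Jacobian remainder in the entropy, as in Cordero-Erausquin [4, 5].

**Proposition 5.** Let $\mu$ be regular. Let $f$ have a $1$-Lipschitz gradient, with $\int\nabla f\,d\mu=0$ and $w^2=\int|\nabla f|^2d\mu$. Let $\nu$ be compactly supported, with $H=H(\nu|\mu)<\infty$ and $W=W_2(\nu,\mu)$. Then for every $\tau>0$,
$$\Big|\int f\,d\nu-\int f\,d\mu\Big|\le2w\sqrt{\kappa H}+4\tau H+e^{-\tau/\kappa}wW+\tfrac12W^2.$$

*Proof.* Let $\nabla\psi(x)=x+v(x)$ be the Brenier map from $\mu$ to $\nu$. Since $\psi$ is convex, the distributional derivative of $v$ is $A(x)\,dx+\Sigma$. Here $A(x)$ is symmetric and $\Sigma$ is a singular, positive semidefinite matrix-valued measure.

Put $F(z)=z-\log(1+z)$. By McCann's change of variables formula [12], almost everywhere $A>-\mathrm{Id}$ and
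$$\log\frac{d\nu}{d\mu}(x+v)=V(x+v)-V(x)-\log\det(\mathrm{Id}+A)\ge\langle\nabla V,v\rangle-\operatorname{tr}A+\operatorname{tr}F(A).$$
Take smooth compactly supported cutoffs $0\le\chi\uparrow1$ with $\|\nabla\chi\|_\infty\to0$. Integration by parts gives
$$\int\chi\big(\langle\nabla V,v\rangle-\operatorname{tr}A\big)d\mu=\int\chi e^{-V}d\operatorname{tr}\Sigma+\int\langle\nabla\chi,v\rangle d\mu.$$
The last term tends to zero, so
$$\int\operatorname{tr}F(A)\,d\mu+\int e^{-V}d\operatorname{tr}\Sigma\le H.$$
Split $A=A_1+A_2$ spectrally, where $A_1$ carries the eigenvalues in $(-1,1]$ and $A_2\ge0$ carries those above $1$. Since $F(z)\ge\frac14\min(z^2,|z|)$,
$$\int\|A_1\|_{\rm HS}^2\,d\mu+\int\operatorname{tr}A_2\,d\mu+\int e^{-V}d\operatorname{tr}\Sigma\le4H.\tag{14}$$

Now take $u=\nabla f$ in (12). Integration by parts with the same cutoffs gives
$$\int\langle-\mathcal Lg,v\rangle d\mu=\int\langle Dg,A_1+A_2\rangle d\mu+\int e^{-V}\langle Dg,d\Sigma\rangle.$$
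Use Cauchy–Schwarz for the term with $A_1$, and the bound $\|Dg\|_{\rm op}\le\tau$ for the positive semidefinite terms. By (13) and (14), the absolute value of the right-hand side is at most $2w\sqrt{\kappa H}+4\tau H$.

By (13), we also have $|\int\langle P_\tau u,v\rangle d\mu|\le e^{-\tau/\kappa}wW$. It remains to integrate the inequality $|f(x+v)-f(x)-\langle u(x),v\rangle|\le|v|^2/2$. ∎

## 4. Every set carries a subgaussian law

**Proposition 6.** Let $\mu$ be a centred log-concave probability measure with a density, and suppose that it is $(a,p)$-good. Let $K$ be compact with $\mu(K)\ge e^{-2p}$. Then there is a $128a$-subgaussian probability measure $\nu$ on $K$ with $H(\nu|\mu)\le6p$.

We halve the subgaussian constant repeatedly, using an optimal decomposition in the sense of rate–distortion theory (compare Eldan [6]). The entropy cost is controlled by the interpolation and resampling device of Zhang [17, Section 2].

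**Lemma 7.** Let $\mu$ and $K$ be as above, and let $r\ge128a$ and $D\ge p$. Suppose that $\nu$ is a $2r$-subgaussian probability measure on $K$ with $H(\nu|\mu)\le D$. Then there is an $r$-subgaussian probability measure $\nu'$ on $K$ with
$$H(\nu'|\mu)\le\Big(1+\tfrac43(16a/r)^{2/3}\Big)D.$$

*Proof.* Put $b=b(\nu)$, and let $\mathcal P(K)$ be the compact space of probability measures on $K$. Among probability measures $\pi$ on $\mathcal P(K)$ with $\int\xi\,d\pi(\xi)=\nu$, maximise
$$J(\pi)=\int\Big(\frac{|b(\xi)-b|^2}{2r^2}-H(\xi|\nu)\Big)d\pi(\xi).$$
The constraint set is weakly compact, $J$ is upper semicontinuous, and $J(\delta_\nu)=0$. So there is a maximiser $\pi$, and the quantities
$$m=\int|b(\xi)-b|^2d\pi,\qquad y=\int H(\xi|\nu)\,d\pi$$
are finite. By (7) and (6),
$$m\le8r^2y,\qquad\int H(\xi|\mu)\,d\pi\le y+D.\tag{15}$$

*Step 1: $\pi$-almost every $\xi$ is $r$-subgaussian.* Fix $\theta$. Let $\xi_\theta$ be the probability measure proportional to $e^{\langle\theta,x\rangle}\xi$, and put
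$$\Gamma(\xi)=\frac{|b(\xi_\theta)-b(\xi)|^2}{2r^2}-H(\xi_\theta|\xi).$$
This is a bounded continuous function of $\xi$. The densities $d\xi_\theta/d\xi$ are bounded uniformly in $\xi$. For small $\varepsilon$ we can therefore write $\xi=\varepsilon\xi_\theta+(1-\varepsilon)\xi'$, with $\xi'\in\mathcal P(K)$ and $H(\xi'|\xi)=O(\varepsilon^2)$ uniformly.

Split in this way every $\xi$ with $\Gamma(\xi)>0$. By (6) and the decomposition of variance, $J$ increases by at least $\varepsilon\int\Gamma_+\,d\pi-O(\varepsilon^2)$. Maximality forces $\Gamma\le0$ almost surely.

For almost every $\xi$, this holds for all rational $\theta$, and hence for all $\theta$. Writing $z=b(\xi_\theta)-b(\xi)$, we obtain
$$\log\int e^{\langle\theta,x-b(\xi)\rangle}d\xi=\langle\theta,z\rangle-H(\xi_\theta|\xi)\le\langle\theta,z\rangle-\frac{|z|^2}{2r^2}\le\frac{r^2|\theta|^2}2.$$

*Step 2: the bound on $y$.* We may assume $y>0$. Let $\omega$ be a random measure with law $\pi$. Given $\omega$, let $(X,Y)$ be the optimal coupling of $\mu$ and $\omega$; it can be chosen measurably [16, Corollary 5.22]. Then $Y\sim\nu$, and $X\sim\mu$ is independent of $\omega$. Put
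$$s=\frac y{2(y+D)},\qquad M=(1-s)X+sY.$$
Then $\mathbb E[M|\omega]=s\,b(\omega)$. By (6), displacement convexity and (15),
$$I(\omega;M)\le\mathbb E\,H\big(\operatorname{law}(M|\omega)\,\big|\,\mu\big)\le s(y+D)=y/2.$$

Draw $\omega'$ from the conditional law of $\omega$ given $M$, conditionally independently of $(X,Y)$. Then $(\omega',M)$ has the same law as $(\omega,M)$. By data processing, both $I(\omega';X)$ and $I(\omega';Y)$ are at most $y/2$.

Let $m'=\mathbb E|\mathbb E[Y|\omega']-b|^2$. The conditional laws of $Y$ given $\omega'$ form an admissible decomposition of $\nu$. Maximality of $\pi$ gives
$$\frac{m'}{2r^2}-\frac y2\le\frac m{2r^2}-y,\qquad\text{that is,}\qquad m-m'\ge r^2y.\tag{16}$$
On the other hand, the identity $\mathbb E[M|\omega']=s\,b(\omega')$ can be written as
$$b(\omega')-b=\mathbb E[Y|\omega']-b+\frac{1-s}s\,\mathbb E[X|\omega'].$$
Take $L^2$ norms and use (8) and $p\le D$:
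$$\sqrt m-\sqrt{m'}\le\frac as(\sqrt y+\sqrt p)\le\frac as\sqrt{2(y+D)}.$$
Together with (15) and (16), this yields
$$r^2y\le2\sqrt m\,\big(\sqrt m-\sqrt{m'}\big)\le\frac{16\,ar\,(y+D)^{3/2}}{\sqrt y}.$$
Thus $y\le\delta(y+D)$ with $\delta=(16a/r)^{2/3}\le\frac14$, and so $y\le\frac43\delta D$.

By Step 1 and (15), some $r$-subgaussian $\xi\in\mathcal P(K)$ has $H(\xi|\mu)\le y+D$. Take $\nu'=\xi$. ∎

*Proof of Proposition 6.* Put $r_j=2^j\cdot128a$. The measure $\mu(\cdot\,|K)$ has entropy at most $2p$. By Hoeffding's lemma, it is $r_k$-subgaussian for some $k$. Apply Lemma 7 successively with $r=r_{k-1},\dots,r_0$. The final entropy is at most
$$2p\prod_{j\ge0}\big(1+\tfrac13\,2^{-2j/3}\big)\le6p.\qquad∎$$

## 5. Good laws of small entropy are close

The reference measure in the next proposition need not be subgaussian, and $\nu_0,\nu_1$ need not be log-concave.

**Proposition 8.** Let $\mu$ be a log-concave probability measure with a density, and let $q\ge2$. If $\nu_0,\nu_1$ are $(a,q)$-good and $H(\nu_i|\mu)\le q$, then $W_2(\nu_0,\nu_1)\le Ca\sqrt q$.

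*Proof.* By scaling, assume $a=1$. Let $\xi_i$ be centred and $1$-subgaussian with $W_2(\nu_i,\xi_i)\le\sqrt q$. A bar denotes convolution with the standard Gaussian measure $\gamma$.

*Step 1: smoothing.* Couple $Y\sim\nu_i$ and $Y'\sim\xi_i$ optimally, and let $G\sim\gamma$ be independent of them. By the chain rule and convexity of entropy, the law of $(Y,\,G+Y'-Y)$ has entropy at most $q+\frac12\mathbb E|Y'-Y|^2$ relative to $\mu\otimes\gamma$. Adding the two components and using data processing gives the first inequality in
$$H(\bar\xi_i|\bar\mu)\le\tfrac32q,\qquad\int e^{\langle\theta,x\rangle}d\bar\xi_i\le e^{|\theta|^2}.\tag{17}$$
The second holds because $\xi_i$ and $\gamma$ are centred and $1$-subgaussian.

*Step 2: a subgaussian log-concave reference measure.* Put $e_\theta(x)=e^{\langle\theta,x\rangle-|\theta|^2}$. For a subprobability measure $\rho$ on $\mathbb R^n$, let $\Phi_\rho=\int e_\theta\,d\rho(\theta)$. If $\rho\ne0$, then $\log\Phi_\rho$ is convex and at most $|x|^2/4$. By Jensen's inequality and (17),
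$$\int\log\Phi_\rho\,d\bar\xi_i\le0.\tag{18}$$

Minimise $\int\Phi_\rho^{-q}d\bar\mu$ over $\rho$. Subprobability measures form a vaguely compact set, and $\theta\mapsto e_\theta(x)$ vanishes at infinity. So Fatou's lemma gives a minimiser $\rho$. Write
$$\Phi=\Phi_\rho,\qquad m_0=\int\Phi^{-q}d\bar\mu,\qquad m_1=\int\Phi^{-q-1}d\bar\mu.$$
Comparison with $\delta_0$ gives $m_0\le1$, so $\rho\ne0$. The Gibbs inequality, (17) and (18) give $m_0\ge e^{-3q/2}$.

Differentiate the objective along $(1-\varepsilon)\rho+\varepsilon\delta_\theta$ at $\varepsilon=0+$. The integrand is convex in $\varepsilon$ and at most $2^q\Phi^{-q}$ at $\varepsilon=\frac12$, so monotone convergence applies to the difference quotients. Minimality yields
$$\int e_\theta\,\Phi^{-q-1}d\bar\mu\le m_0\qquad\text{for every }\theta.$$
Taking $\theta=0$ gives $m_1\le m_0\le1$. Jensen's inequality gives $m_1\ge m_0^{1+1/q}$.

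The probability measure $\lambda=m_1^{-1}\Phi^{-q-1}\bar\mu$ is log-concave and satisfies
$$\int e^{\langle\theta,x\rangle}d\lambda\le m_0^{-1/q}e^{|\theta|^2}\le e^{3/2+|\theta|^2}.$$
Hence $\lambda(|\langle\theta,x\rangle|\ge s)\le2e^{3/2-s^2/4}$ for unit $\theta$. After centring, $\lambda$ therefore satisfies the hypothesis of Theorem O with an absolute constant. By (17) and (18),
$$H(\bar\xi_i|\lambda)=H(\bar\xi_i|\bar\mu)+(q+1)\int\log\Phi\,d\bar\xi_i+\log m_1\le\tfrac32q.$$
Theorem O gives $W_2(\bar\xi_i,\lambda)\le C\sqrt q$. Since $W_2(\bar\nu_i,\bar\xi_i)\le\sqrt q$, we conclude that
$$W_2(\bar\nu_0,\bar\nu_1)\le C\sqrt q.\tag{19}$$

*Step 3: removing the smoothing.* Let $Q_z$ be the probability measure proportional to $e^{-|x-z|^2/2}\mu(dx)$. Talagrand's inequality, applied in both directions, gives
$$W_2(Q_z,Q_{z'})^2\le H(Q_z|Q_{z'})+H(Q_{z'}|Q_z)=\langle z-z',\,b(Q_z)-b(Q_{z'})\rangle.$$
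The right-hand side is at most $|z-z'|\,W_2(Q_z,Q_{z'})$. So $W_2(Q_z,Q_{z'})\le|z-z'|$, and the Markov kernel $Q$ is a contraction for $W_2$.

Let $\nu_{i,z}$ be the law of $Y\sim\nu_i$ given $Y+G=z$. By convexity of $W_2^2$, Talagrand's inequality and the chain rule,
$$W_2(\nu_i,\bar\nu_iQ)^2\le2\int H(\nu_{i,z}|Q_z)\,d\bar\nu_i(z)\le2H(\nu_i|\mu)\le2q.$$
Thus $W_2(\nu_0,\nu_1)\le2\sqrt{2q}+W_2(\bar\nu_0,\bar\nu_1)$, and (19) completes the proof. ∎

## 6. Proofs of the theorems

From now on $\mu$ is isotropic and log-concave. Put $E_p=Z_p+\sqrt{pL(p)}\,B_2^n$, and let $\|\cdot\|_{E_p}$ be the norm with unit ball $E_p$.

**Proposition 9.** Let $p\ge2$, and let $K$ be compact with $\mu(K)\ge e^{-2p}$. Then there are a probability measure $\nu$ on $K$ and a coupling $X\sim\mu$, $Y\sim\nu$ such that
$$H(\nu|\mu)\le6p,\qquad\mathbb E\|Y-X\|_{E_p}^2\le C_0^2.$$
In particular, $W_2(\nu,\mu)\le C_0\big(\sigma(p)+\sqrt{pL(p)}\big)$.

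*Proof.* Let $a=2\sqrt{\kappa L(p)}$. Propositions 4 and 6 give a $128a$-subgaussian $\nu$ on $K$ with $H(\nu|\mu)\le6p$. By (10), $b=b(\nu)\in28e\,Z_p$.

Let $T$ be the linear map that fixes $b^\perp$ pointwise and multiplies $b$ by $\min(1,a\sqrt p/|b|)$; take $T=\mathrm{Id}$ if $b=0$. Then $T$ is an invertible contraction with $|Tb|\le a\sqrt p$. Hence both $T_\#\mu$ and $T_\#\nu$ are $(128a,6p)$-good.

Proposition 8, with reference measure $T_\#\mu$, gives a coupling with $\mathbb E|T(Y-X)|^2\le Ca^2p$. The claim follows because
$$T^{-1}\big(a\sqrt p\,B_2^n\big)\subset a\sqrt p\,B_2^n+[-b,b]\subset CE_p.\qquad∎$$

### Proof of Theorem 2

Choose a compact $K\subset A$ with $\mu(K)\ge e^{-2p}$. Suppose that the complement of $K+3C_0E_p$ has measure greater than $e^{-p}$. Then it contains a compact set $K'$ with $\mu(K')\ge e^{-2p}$.

Apply Proposition 9 to $K$ and to $K'$, and glue the two couplings along $X$. This gives random points $Y\in K$ and $Y'\in K'$ with $\mathbb E\|Y-Y'\|_{E_p}\le2C_0$, a contradiction. The first assertion follows.

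Now let $|f(x)-f(y)|\le N(x-y)$, and let $m$ be a median of $f(X)$. By (9), $E_{\lambda p}\subset2\lambda E_p$ for $\lambda\ge1$. Apply the first assertion at level $\lambda p$ to the sets $\{f\le m\}$ and $\{f\ge m\}$. Since $Z_2=B_2^n$, we obtain
$$\mathbb P\Big(|f(X)-m|>C\lambda\big(s_p+s_2\sqrt{pL(p)}\big)\Big)\le2e^{-\lambda p}.$$
Use (11) and $\|f(X)-\mathbb Ef(X)\|_p\le2\|f(X)-m\|_p$. ∎

### Proof of Theorem 3

By approximation with $X_\varepsilon$, we may assume that $\mu$ is regular. Subtracting an affine function, assume that $\mathbb Ef(X)=0$ and $\mathbb E\nabla f(X)=0$. Note that $w^2\le\mathbb E|\nabla f(X)-\nabla f(0)|^2\le n$.

Let $q\ge2$, and suppose that $\mathbb P(|f(X)|>s)>e^{-q}$. Then one of the sets $\{f>s\}$ and $\{f<-s\}$ contains a compact set of measure at least $e^{-2q}$. Proposition 9 gives a compactly supported $\nu$ with
$$\Big|\int f\,d\nu\Big|\ge s,\qquad H(\nu|\mu)\le6q,\qquad W_2(\nu,\mu)^2\le C\big(\sigma(q)^2+qL(q)\big).$$
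Apply Proposition 5 with $\tau=\kappa L(q)/2$, for which $e^{-\tau/\kappa}w\le\sqrt q$. It gives
$$s\le C\big(w\sqrt q+\sigma(q)^2+qL(q)\big).$$
For $q=\lambda p$ with $\lambda\ge1$, (9) bounds the right-hand side by $C\lambda^2(w\sqrt p+\sigma(p)^2+pL(p))$. Now use (11). ∎

### Proof of Theorem 1

Write $L=L(p)$ and $t_0=C_1L$, where $C_1=\max(1,1/c_0)$. By (2), $\mathbb ES_{t_0}\le Cp$. Put $c=1/(8C_1)$, so that $c\le c_0/2$.

*The case $t\le2t_0$.* The gradient of $S_t/2$ is $1$-Lipschitz. Theorem 3 and (2) give
$$\|S_t-\mathbb ES_t-\langle\beta_t,X\rangle\|_p\le C\big(e^{-ct}\sqrt{np}+\sigma(p)^2+pL\big).$$
The last term is absorbed by the first, because $n\ge p$ implies
$$e^{-ct}\sqrt{np}\ge p\,(n/p)^{1/2}(e+n/p)^{-1/4}\ge pL/C.$$

*The case $t>2t_0$.* It suffices to prove $\|S_t\|_p\le C\sigma(p)^2$. Indeed, then $\mathbb ES_t\le C\sigma(p)^2$, and (2) gives $\|\langle\beta_t,X\rangle\|_p\le C\sigma(p)^2$. We derive this bound from Theorem 2, so that the proof does not rely on (1).

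Let $q=\lambda p$ with $\lambda\ge1$. The function $\sqrt{S_{t_0}}$ is the distance to a cube, so it is $1$-Lipschitz. Its mean is at most $C\sqrt p$. By (5) and Markov's inequality, outside an event of probability at most $e^{-q}$,
$$S_t\le S_{t_0}\le C\big(\sigma(q)^2+qL\big).\tag{20}$$
If $\sigma(q)^2\ge qL$, this gives $S_t\le C\sigma(q)^2$.

Otherwise, (20) gives $S_{t_0}\le C_2qL$. Each coordinate with $|X_i|>t$ contributes at least $L^2$ to $S_{t_0}$. So there are at most $k=\min(n,\lfloor C_2q/L\rfloor)$ such coordinates. If $k=0$, then $S_t=0$.

If $k\ge1$, let $\mathcal N$ be a union of $\frac12$-nets of the unit spheres of the $k$-dimensional coordinate subspaces, with $|\mathcal N|\le(5en/k)^k$. On the event (20), we have $\sqrt{S_t}\le2\max_{\theta\in\mathcal N}|\langle\theta,X\rangle|$. Moreover,
$$\log|\mathcal N|\le k\log\frac{5n}q+k\log\frac{eq}k\le k(L+2)+q\le C_3q.$$
Use a union bound, Markov's inequality with exponent $(C_3+1)q$, and (9). They bound the maximum by $C\sigma(q)$ outside a further event of probability at most $e^{-q}$.

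In all cases $\mathbb P(S_t>C\sigma(\lambda p)^2)\le2e^{-\lambda p}$. By (9) and (11), $\|S_t\|_p\le C\sigma(p)^2$. ∎

## 7. Remarks

**Optimality of (3).** Suppose that the coordinates of $X$ are independent and $2\le p\le n$. Put $R=\||X|^2-n\|_p$, and let $X'$ be an independent copy of $X$. Isotropic log-concave densities on the line are bounded by $1$, so $\mathbb E|X_i^2-X_i'^2|\ge c$. Symmetrisation with random signs $\varepsilon_i$ and Jensen's inequality give
$$R\ge c\Big\|\sum_i\varepsilon_i\Big\|_p\ge c\sqrt{np}.$$

For a unit vector $\theta$, let $J$ index its $\lceil p\rceil$ largest coordinates in absolute value. The other coordinates are at most $p^{-1/2}$ in absolute value, so Bernstein's inequality gives $\|\sum_{i\notin J}\theta_iX_i\|_p\le C\sqrt p$. By Cauchy–Schwarz and conditional Jensen,
$$\Big\|\sum_{i\in J}\theta_iX_i\Big\|_p^2\le\Big\|\sum_{i\in J}X_i^2\Big\|_p\le R+2p.$$
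Hence $\sigma(p)^2\le C(R+p)\le CR$. So $R\ge c(\sqrt{np}+\sigma(p)^2)$, which reverses (3).

**Dependence on Theorem O.** Theorem O is used only in Proposition 8. Theorem 3 with $\sigma(p)$ replaced by $p$, and hence the tail bound (4), needs only Theorem K.

To see this, let $\mu$ be regular and $\nu=\mu(\cdot\,|K)$, where $\mu(K)\ge e^{-2q}$. Monotonicity of entropy and decay of variance give $H(\nu P_s|\mu)\le\min(2q,e^{2q-2s/\kappa})$. The Otto–Villani estimate [14] gives
$$W_2(\nu P_s,\nu P_{s'})^2\le(s'-s)\,H(\nu P_s|\mu)\qquad(s<s').$$
Apply it on $[0,\kappa q]$ and on the subsequent unit intervals, and sum the distances. This yields $W_2(\nu,\mu)\le Cq$, which replaces Proposition 9 in the proof of Theorem 3.
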